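\documentclass{amsart}

\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\square}
\newcommand{\sd}{\#}
\newcommand{\mk}{\text{\$}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\erb}[1]{\xrightarrow{\,#1\,}}
\newcommand{\row}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Context-Sensitive Languages and Rational Graphs: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{language theory, infinite graphs, automata, transducers}

\begin{abstract}
  A rational graph has words as vertices and finite transducers as edge
  relations. By a theorem of Morvan and Stirling, the languages of path
  labels between rational sets of vertices in such graphs are exactly
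  the context-sensitive languages. Rispal, and then Carayol and Meyer,
  showed that much more restricted transducers suffice. Their proofs go
  through either Penttonen's normal form or tiling systems.

  We give a proof that needs neither and has one short construction in
  each direction. Starting from an arbitrary noncontracting grammar, we
  let the rational set of initial vertices check the rules. The graph is
  left with equality tests only, and a sequential transducer with four
  kinds of transitions performs them. We also derive the versions of the
  theorem with a single initial vertex and with finite out-degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Each level of the Chomsky hierarchy \cite{Cho59} can be described by
grammars, by machines, or by infinite automata. In the last description,
one takes a labelled graph with initial and final vertices and collects
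the labels of the paths from the former to the latter. For the
context-sensitive languages, a suitable family is that of the
\emph{rational graphs} \cite{Mor00}, whose edges are defined by finite
transducers.

This characterization was discovered by Morvan and Stirling \cite{MS01}.
Rispal \cite{Ris02} proved that it remains true for synchronized and for
synchronous transducers (see also \cite{MR05}). Both proofs start from
the normal form of Penttonen \cite{Pen74}, itself a difficult result.
Carayol and Meyer \cite{CM06} avoided this normal form, and theirs is the
simplest proof we know of. They turn a rational graph into a synchronous
one, normalize its initial and final vertices, translate synchronous
graphs to and from tiling systems, and invoke the equivalence between
tiling systems and linearly bounded machines \cite{LS97}. A further
construction handles sequential synchronous transducers. Tiling systems
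are also the tool used in the later extension to term-automatic graphs
\cite{Mey08}.

Our contribution is a proof with no intermediate model. We pass directly
from a grammar to a sequential synchronous graph, the smallest family
considered, and directly from a rational graph, the largest family, to a
linearly bounded machine. The first step rests on a simple observation.
Write a derivation as a list of steps, each recording the word before and
the word after. A finite automaton can check that every step obeys the
rules, so this can be left to the set of initial vertices. What remains
is to check that each step starts where the previous one ended. The graph
does this one position per edge, without knowing the rules.

These two constructions give the first column of Table~\ref{tab:classif}.
The other columns restrict the initial vertices and the out-degree, and
follow from the same graph. Together they cover all ten equalities in the
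classification of \cite[Table~1]{CM06}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l||c|c|c|c}
    & Rational & Set & Single & Single vertex, \\
    Family of graphs & set & $i^*$ & vertex & finite out-degree \\
    \hline\hline
    Rational & $=$ & $=$ & $=$ & $=$ [\ref{prop:finite}] \\
    Synchronized & $=$ & $=$ & $=$ [\ref{prop:simple}] & \\
    Synchronous & $=$ & $=$ [\ref{prop:simple}] & & \\
    Sequential synchronous & $=$ [\ref{prop:lower}] & & & \\
    \hline
  \end{tabular}
  \medskip
  \caption{Families of graphs (rows) and initial vertices (columns) that
    yield exactly the context-sensitive languages. In the empty cells,
    strict inclusion is proved or conjectured in \cite{CM06}.}
  \label{tab:classif}
\end{table}

Several ingredients come from earlier work. Storing a whole computation
in the initial vertex and examining one column per edge is an idea of
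\cite[Section~3.3]{CM06}, where the vertex is a picture and the
transducers check its tiles. Splitting the correctness of a computation
into a rational condition and an equality condition is classical
\cite{ER80}, as is viewing a context-sensitive derivation as an iterated
length-preserving transduction \cite{LST98}. For the converse we use the
product of transducers \cite{EM65}. The resulting machine is essentially
that of \cite{MS01}, which \cite{CM06} recovers through three successive
translations. Finally, Section~\ref{sect:automata} streamlines
constructions of \cite{CM06}; in particular, the queue emptied at double
speed comes from Section~4.1 of that paper.

\smallskip
{\bf Outline.} Section~\ref{sect:defs} fixes the definitions.
Section~\ref{sect:rat} contains the whole proof of the main result,
Theorem~\ref{thm:main}. Section~\ref{sect:automata} treats restricted
sets of initial vertices and finite out-degree.

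\section{Definitions}
\label{sect:defs}

\subsection{Word transducers}

Alphabets are finite, $\eps$ is the empty word, and $|u|$ and $u(j)$ are
the length and the $j$-th letter of a word $u$. A \emph{transducer} over
$\Gamma$ is a finite automaton with one initial state and transitions
$p \erb{x/y} q$, where $x,y \in \Gamma\cup\{\eps\}$. It accepts the pair
$(u,v)$ if some run from the initial state to a final state has inputs
spelling $u$ and outputs spelling $v$. We identify a transducer with the
relation it accepts, and call such relations \emph{rational}. Composition
is read from left to right: $(u,u'')\in T\circ T'$ if $(u,u')\in T$ and
$(u',u'')\in T'$ for some $u'$.

A transducer is \emph{synchronous} if $\eps$ occurs in none of its
labels. It is \emph{sequential synchronous} if, in addition, each state
has at most one outgoing transition for each input letter. A relation is
\emph{synchronized} if it is a finite union of concatenations
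$T\cdot(\{\eps\}\times X)$ and $T\cdot(X\times\{\eps\})$, with $T$
synchronous and $X$ a rational language.

In Section~\ref{sect:automata} only, we use the following standard facts
\cite{EM65,Sak09}. The synchronous, the synchronized and the rational
relations are each closed under union and composition. The rational
relations are also closed under concatenation and star.

\subsection{Rational graphs}

A \emph{rational graph} $G=(T_a)_{a\in\Sigma}$ is a family of transducers
over an alphabet $\Gamma$. Its vertices are words over $\Gamma$, and it
has an edge $u\erb{a}v$ whenever $(u,v)\in T_a$. It is called
synchronized, synchronous or sequential synchronous when all the $T_a$
are. We write $u\erb{w}v$ if some path from $u$ to $v$ is labelled by
$w$. For $I,F\subseteq\Gamma^*$, let
\[
  L(G,I,F)=\{\,w\in\Sigma^+ \mid u\erb{w}v
  \text{ for some } u\in I,\ v\in F\,\}.
\]
As in \cite{CM06}, only languages of nonempty words are considered.

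\subsection{Context-sensitive languages}

A \emph{noncontracting grammar} consists of an alphabet
$V\supseteq\Sigma$, an axiom $S\in V\setminus\Sigma$, and finitely many
rules $\alpha\to\beta$ with $\alpha,\beta\in V^+$ and
$|\alpha|\le|\beta|$. A derivation step replaces a factor $\alpha$ by
$\beta$. The words of $\Sigma^+$ derivable from $S$ form a
\emph{context-sensitive} language.

A \emph{linearly bounded machine} is a nondeterministic Turing machine
confined to the cells holding its input and two end markers. We use one
fact about context-sensitive languages, the textbook equivalence of their
two usual definitions: a subset of $\Sigma^+$ is context-sensitive if and
only if it is accepted by a linearly bounded machine \cite{Lan63,Kur64}.

\section{The languages of rational graphs}
\label{sect:rat}

Proposition~\ref{prop:lower} turns a grammar into a sequential
synchronous graph, and Proposition~\ref{prop:upper} turns a rational
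graph into a linearly bounded machine. Theorem~\ref{thm:main} combines
the two.

\subsection{From grammars to sequential synchronous graphs}

Let $L$ be generated by a noncontracting grammar with alphabet $V$ and
axiom $S$. We first give all the words of a derivation the same length.
Let $\bl$ be a new blank symbol and $\Lambda=V\cup\{\bl\}$. The
\emph{padded rules} are
\[
  \alpha\,\bl^{|\beta|-|\alpha|}\to\beta
  \quad\text{for each rule }\alpha\to\beta,
  \qquad\qquad
  x\,\bl\to\bl\,x \quad\text{for each }x\in V.
\]
We write $s\vdash t$ if $t$ results from $s$ by one application of a
padded rule.

\begin{lem}
  \label{lem:pad}
  A word $w\in\Sigma^n$, $n\ge1$, belongs to $L$ if and only if
  $S\,\bl^{n-1}\vdash^* w$.
\end{lem}

\begin{proof}
  Deleting the blanks turns each step $\vdash$ into a derivation step or
  an equality. Conversely, the words in a derivation of $w$ have length
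  at most $n$. If $z=\gamma\alpha\delta$ is followed by
  $z'=\gamma\beta\delta$, then $z\,\bl^{n-|z|}$ ends with at least
  $|\beta|-|\alpha|$ blanks. Moving that many blanks to the left across
  $\delta$ and applying the padded rule gives $z'\,\bl^{n-|z'|}$.
\end{proof}

A \emph{row} is a nonempty word over the alphabet
$\Pi=\Lambda\times\Lambda$. Two words $s,t\in\Lambda^n$ define the row
$\row{s}{t}=(s(1),t(1))\cdots(s(n),t(n))$. With
$D=\{(x,x)\mid x\in\Lambda\}$, the set
\[
  R=\{\,\row{s}{t}\mid s\vdash t\,\}
   =D^*\,\{\,\row{\lambda}{\rho}\mid
     \lambda\to\rho\text{ is a padded rule}\,\}\,D^*
\]
is rational.

\begin{prop}
  \label{prop:lower}
  There are a sequential synchronous graph $G$ and rational sets $I$ and
  $F$ such that $L=L(G,I,F)$. Moreover, for some integer $c\ge1$, every
  $w\in L$ labels a path to $F$ from a vertex of $I$ of length at most
  $c^{|w|}$.
\end{prop}

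\begin{proof}
  Let $\Gamma=\Pi\cup\{0,\sd\}$, where $0$ stands for an erased letter
  and $\sd$ ends a row. Take
  \[
    I=(\bl,S)\,(\bl,\bl)^*\,\sd\,(R\,\sd)^*,
    \qquad
    F=(0^+\sd)^+ .
  \]
  The transducer $T_a$ has states $x$ and $\bar x$ for $x\in\Lambda$,
  initial state $\bl$, and only final state $a$. For all $x,y\in\Lambda$
  and $\pi\in\Pi$ it has the transitions
  \[
    x\erb{0/0}x,\qquad
    x\erb{(x,y)/0}\bar y,\qquad
    \bar y\erb{\pi/\pi}\bar y,\qquad
    \bar y\erb{\sd/\sd}y .
  \]
  It is sequential synchronous. Let $G=(T_a)_{a\in\Sigma}$.

  Every vertex of $I$ has the form $u=r_1\sd\cdots r_m\sd$, where $m\ge1$
  and the $r_k$ are rows. Given any such word $u$ and any
  $j\le\min_k|r_k|$, let $u_j$ be obtained from $u$ by replacing the
  first $j$ letters of each row by $0$.

  Run $T_a$ on $u_{j-1}$, and suppose it enters a row in state $x$. It
  gets past the next $\sd$ if and only if the row has a $j$-th letter and
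  this letter has the form $(x,y)$. It has then erased this letter,
  copied everything else, and reached state $y$. Hence $u_{j-1}$ has an
  outgoing $a$-edge if and only if the $j$-th letters of
  $r_1,\dots,r_m$ all exist and form a chain
  \[
    (\bl,x_1),\ (x_1,x_2),\ \dots,\ (x_{m-1},a),
  \]
  and this edge leads to $u_j$. Also, $u_n\in F$ if and only if every row
  has length $n$. Therefore $w\in\Sigma^n$ labels a path from $u=u_0$ to
  $F$ if and only if there are $s_0,\dots,s_m\in\Lambda^n$ with
  \[
    s_0=\bl^n,\qquad s_m=w,\qquad
    r_k=\row{s_{k-1}}{s_k}\quad(1\le k\le m).
  \]
  For such rows, the condition $u\in I$ says exactly that
  $S\,\bl^{n-1}=s_1\vdash s_2\vdash\dots\vdash s_m$. By
  Lemma~\ref{lem:pad}, $L(G,I,F)=L$.

  Finally, $s_1,\dots,s_m$ can be chosen pairwise distinct. Then
  $m\le|\Lambda|^n$, so $|u|=m(n+1)\le(2|\Lambda|)^n$.
\end{proof}

\begin{exa}
  For the grammar $S\to aSb$, $S\to ab$, we have
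  \[
    S\bl\bl\bl\ \vdash\ aSb\bl\ \vdash\ aS\bl b\ \vdash\ aabb .
  \]
  The corresponding initial vertex is shown below, one row per line.
  \[
    \begin{array}{ccccc}
      (\bl,S) & (\bl,\bl) & (\bl,\bl) & (\bl,\bl) & \sd\\
      (S,a)   & (\bl,S)   & (\bl,b)   & (\bl,\bl) & \sd\\
      (a,a)   & (S,S)     & (b,\bl)   & (\bl,b)   & \sd\\
      (a,a)   & (S,a)     & (\bl,b)   & (b,b)     & \sd
    \end{array}
  \]
  Its four columns of pairs are chains from $\bl$ to $a$, $a$, $b$ and
  $b$. The path labelled $aabb$ erases them from left to right.
\end{exa}

\subsection{From rational graphs to linearly bounded machines}

Adding a loop $\eps/\eps$ on each state does not change the relation
accepted by a transducer. In this subsection all transducers carry such
loops. The \emph{product} of $T_0,\dots,T_k$ has the tuples of states as
its states. A tuple is initial (resp.\ final) when all its components
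are. There is a transition
\[
  (p_0,\dots,p_k)\erb{y_0/y_{k+1}}(q_0,\dots,q_k)
\]
whenever, for some $y_1,\dots,y_k\in\Gamma\cup\{\eps\}$, each $T_j$ has
the transition $p_j\erb{y_j/y_{j+1}}q_j$. We recall the proof of the
following classical fact \cite{EM65}.

\begin{lem}
  \label{lem:product}
  The product of $T_0,\dots,T_k$ accepts $T_0\circ\dots\circ T_k$.
\end{lem}

\begin{proof}
  A product again carries the loops and can be formed one factor at a
  time, so we may assume $k=1$. An accepting run of the product projects
  to accepting runs of $T_0$ and $T_1$, the first of which writes what
  the second reads. Conversely, take accepting runs of $T_0$ on $(u,u')$
  and of $T_1$ on $(u',u'')$. The sequence of outputs of the first and
  the sequence of inputs of the second both consist of the letters of
  $u'$ interspersed with $\eps$'s. By inserting loops in both runs we can
  make these sequences identical. The two runs then pair up into an
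  accepting run of the product on $(u,u'')$.
\end{proof}

\begin{prop}
  \label{prop:upper}
  If $G$ is a rational graph and $I$ and $F$ are rational sets, then
  $L(G,I,F)$ is accepted by a linearly bounded machine.
\end{prop}

\begin{proof}
  Let $G=(T_a)_{a\in\Sigma}$, and let $T_I$ and $T_F$ be transducers
  accepting $\{\eps\}\times I$ and $F\times\{\eps\}$. A word
  $a_1\cdots a_n$ is in $L(G,I,F)$ if and only if
  $T_I\circ T_{a_1}\circ\dots\circ T_{a_n}\circ T_F$ is nonempty. By
  Lemma~\ref{lem:product}, this means that a final tuple is reachable
  from the initial tuple in the product of these $n+2$ transducers.

  The machine stores a tuple on a second track of its tape: the state of
  $T_{a_j}$ under $a_j$, and the states of $T_I$ and $T_F$ under the end
  markers. It writes the initial tuple and then makes any number of
  left-to-right sweeps. In each cell of a sweep it chooses a transition
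  leaving the stored state and overwrites that state with the target. The
  input of the transition must equal the output of the one chosen in the
  previous cell, if any, which is remembered in the finite control.
  Completed sweeps are exactly the transitions of the product. The
  machine accepts if, outside a sweep, all stored states are final.
\end{proof}

A sequential synchronous graph is synchronous, hence synchronized, hence
rational. Propositions~\ref{prop:lower} and~\ref{prop:upper} thus give
the main result.

\begin{thm}[\cite{MS01,Ris02,CM06}]
  \label{thm:main}
  A language $L\subseteq\Sigma^+$ is context-sensitive if and only if
  $L=L(G,I,F)$ for a rational graph $G$ and rational sets $I$ and $F$.
  The same holds with $G$ synchronized, synchronous, or sequential
  synchronous.
\end{thm}

\section{Rational graphs with restricted initial vertices}
\label{sect:automata}

The set $I$ does much of the work in Proposition~\ref{prop:lower}. We now
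move this work into the edges. Throughout the section, $L$ is a
context-sensitive language, and $G=(T_a)_{a\in\Sigma}$, $\Gamma$, $I$,
$F$ and $c$ are as in that proposition and its proof.

\subsection{One-letter sets and single vertices}

Let $i$ and $f$ be new letters and let $\Id$ be the identity on
$\Gamma^*$. Given rational relations $J\subseteq i^+\times I$ and
$K\subseteq F\times f^+$, let $G[J,K]$ be the graph whose $a$-edges are
\[
  (\Id\cup J)\circ T_a\circ(\Id\cup K).
\]
No edge enters $i^+$ and no edge leaves $f^+$. The vertex $\eps$ is
isolated, as it is in $G$.

\begin{lem}
  \label{lem:ends}
  A word $w\in\Sigma^+$ labels a path from $i^m$ to $f^\ell$ in $G[J,K]$
  if and only if $u\erb{w}v$ in $G$ for some $(i^m,u)\in J$ and
  $(v,f^\ell)\in K$.
\end{lem}

\begin{proof}
  The inner vertices of a path in $G[J,K]$ lie in $\Gamma^*$. A path from
  $i^m$ to $f^\ell$ therefore uses $J$ on its first edge, $K$ on its last
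  edge, and $\Id$ everywhere else. Conversely, replacing $u$ and $v$ by
  $i^m$ and $f^\ell$ at the two ends of a path of $G$ gives a path of
  $G[J,K]$.
\end{proof}

\begin{prop}
  \label{prop:simple}
  There are a synchronous graph $G_1$ and a synchronized graph $G_2$ such
  that $L=L(G_1,i^*,f^*)=L(G_2,\{i\},\{f\})$.
\end{prop}

\begin{proof}
  Apply Lemma~\ref{lem:ends} to $G_1=G[J_1,K_1]$ and $G_2=G[J_2,K_2]$,
  where
  \begin{align*}
    J_1&=\{(i^{|u|},u)\mid u\in I\}, &
    K_1&=\{(v,f^{|v|})\mid v\in F\},\\
    J_2&=\{i\}\times I, &
    K_2&=F\times\{f\}.
  \end{align*}
  The first two relations are synchronous and the last two are
  synchronized.
\end{proof}

\subsection{Finite out-degree}

In $G_2$, the vertex $i$ may have infinitely many successors. To avoid
this, we spend the first half of the input building a long enough word
$i^m$, while the letters read wait in a queue. During the second half we
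simulate two edges at a time.

\begin{prop}
  \label{prop:finite}
  There is a rational graph of finite out-degree that accepts $L$ from a
  single initial vertex to a single final vertex.
\end{prop}

\begin{proof}
  Let $J_3=J_1\cdot(i,\eps)^*=\{(i^m,u)\mid u\in I,\ |u|\le m\}$ and
  $G_3=G[J_3,K_2]$. This graph is rational and has finite out-degree. By
  Lemma~\ref{lem:ends} and Proposition~\ref{prop:lower}, it has two
  properties:
  \begin{enumerate}
  \item[(a)] if $i^m\erb{w}f$ in $G_3$, then $w\in L$;
  \item[(b)] if $w\in L$ and $m\ge c^{|w|}$, then $i^m\erb{w}f$ in $G_3$.
  \end{enumerate}
  Let $\mk$ be a new symbol. The graph $H$ has vertices $q\mk u$, where
  $q\in\Sigma^*$ is the queue and $u$ is a vertex of $G_3$. Its $a$-edges
  are
  \begin{align*}
    q\mk i^m &\erb{a} qa\mk i^{c^2m}
      &&\text{for } m\ge1, \tag{wait}\\
    q\mk u &\erb{a} q'\mk v
      &&\text{if } qa=xq',\ |x|\in\{1,2\}
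        \text{ and } u\erb{x}v \text{ in } G_3. \tag{work}
  \end{align*}
  The out-degree of $H$ is finite. The wait edges form a rational
  relation. For each of the finitely many $x$, the work edges are the
  concatenation of three rational relations: $\{(q,q')\mid qa=xq'\}$,
  $\{(\mk,\mk)\}$, and the relation $\erb{x}$ of $G_3$. So $H$ is
  rational. We claim that it accepts $L$ from $\mk i^{c^2}$ to $\mk f$.

  No edge of $G_3$ enters $i^+$, so a wait edge never follows a work
  edge. An accepting path labelled $w$ thus consists of wait edges,
  leading to some $q\mk i^m$, followed by work edges. The letters of $w$
  leave the queue in the order in which they were read, and the queue
  ends empty. Hence the words $x$ of the work edges spell $w$, so
  $i^m\erb{w}f$ in $G_3$. By (a), $w\in L$.

  Conversely, let $w\in L$, $n=|w|$ and $k=\lfloor n/2\rfloor$. After $k$
  wait edges, the queue holds the first $k$ letters of $w$, and
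  $m=c^{2k+2}\ge c^n$. By (b), there is a path $i^m\erb{w}f$ in $G_3$.
  Follow it with $k$ work edges having $|x|=2$, each of which shortens
  the queue by one. If $n$ is odd, add one work edge with $|x|=1$. This
  reads all of $w$ and ends in $\mk f$.
\end{proof}

Together with Proposition~\ref{prop:upper}, these results complete
Table~\ref{tab:classif}.

\begin{thm}[\cite{MS01,Ris02,CM06}]
  \label{thm:restricted}
  The context-sensitive languages are exactly the languages accepted by
  each of the following families:
  \begin{enumerate}
  \item synchronous graphs, from $i^*$ to $f^*$, where $i$ and $f$ are
    letters;
  \item synchronized graphs, from a single vertex;
  \item rational graphs of finite out-degree, from a single vertex.
  \end{enumerate}
  In the last two cases, the set of final vertices may be taken to be
  either an arbitrary rational set or a single vertex.
\end{thm}

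\section{Conclusion}

The equivalence between rational graphs and context-sensitive languages
needs two elementary constructions: a transducer that checks and erases
one column of a derivation, and a machine that explores a product of
transducers. The graph in the first construction depends only on the
alphabet of the grammar, and all the rules are carried by the initial
vertices.

We have not revisited the separate results of \cite{CM06} on determinism
and on synchronized graphs of finite or bounded out-degree. The technique
used here does not settle their conjecture that synchronized graphs of
finite out-degree, with a single initial vertex, miss some
context-sensitive language. The wait edges of
Proposition~\ref{prop:finite} multiply the length of a word by a
constant, which a synchronized transducer of finite out-degree cannot do.

\end{document}
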